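# Chaos with Unbroken Higher Spin Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact higher spin symmetry in a large $c$ two-dimensional CFT is thought either to violate the chaos bound or to remove chaos altogether. We show that there is a third possibility. We compute the $O(1/c)$ vacuum block of $W_\infty[\lambda]$ for general higher spin charges and determine its Regge limit for all sparse, unitary light matter. For $\lambda\le1$ there is no exponential growth. For $1<\lambda<2$ the Lyapunov exponent is $\lambda_L=2\pi(\lambda-1)/\beta$, unless one of the operators has the charges of Vasiliev scalars, the case studied previously. Chaotic unitary representations exist at every positive conformal weight. We realize them at finite $c$ in the cosets $SU(M,1)/U(M)$, rederive the exponent from the Knizhnik–Zamolodchikov equation, and obtain the leading Regge term at each order in $1/c$. Unitary higher spin chiral algebras therefore attain every exponent between $0$ and $2\pi/\beta$.

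## 1 Introduction and summary

In a thermal system with many degrees of freedom, an out-of-time-order (OTO) correlator departs from its factorized value no faster than $e^{2\pi t/\beta}$ [2]. In a two-dimensional CFT at large central charge, the departure can be computed from the vacuum block of the chiral algebra. The Virasoro block saturates the bound [3], and any proposed extension of the Virasoro algebra can be tested against it.

Perlmutter [1] applied this test to higher spin currents and reached three conclusions:

1. A tower of currents ending at spin $N>2$ gives $\lambda_L=2\pi(N-1)/\beta$, so it cannot couple to light operators.
2. The infinite tower $W_\infty[\lambda]$ gives $\lambda_L=0$.
3. By an argument unrelated to chaos, $W_\infty[\lambda]$ is not unitary for $\lambda>2$.

The first conclusion was confirmed in the bulk [5] and strengthened in [4], which removed the sparseness assumption and derived or conjectured gaps linear in $c$ for $W_N$. The second was obtained from two representations, the Vasiliev scalar and its antisymmetric square, and has since been taken to hold generally [6, 7]. The window $1<\lambda<2$ was left open in [1], with the suspicion, based partly on [8], that it is inconsistent.

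We settle the infinite tower for general matter. The second conclusion holds for all matter precisely when $\lambda\le1$. In the open window the algebra has unitary light representations, and they are chaotic.

### 1.1 Summary of results

#### The Lyapunov exponent of $W_\infty[\lambda]$

The classical algebra has currents of positive norm when $\lambda^2<4$. Let $V$ and $W$ be unitary light primaries with finitely many level-one descendants. In Sections 3 and 4 we prove the following.

> *If $\lambda^2\le1$, then $\lambda_L=0$. If $1<\lambda<2$, then*
> $$\lambda_L=\frac{2\pi}{\beta}(\lambda-1)\tag{1.1}$$
> *unless $V$ or $W$ is of scalar type, in which case $\lambda_L=0$. A nontrivial primary of scalar type has $h\ge(1+\lambda)/2$. Unitary representations not of scalar type exist for every $h>0$.*

"Scalar type" means that the charges are a combination of those of the Vasiliev scalar, its antisymmetric powers and their conjugates. Both representations examined in [1] are of this type.

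Formula (1.1) ties the three conclusions of [1] together. At $\lambda=N$ it is the finite-tower exponent, at $\lambda=1$ it vanishes, and the chaos bound on it is the unitarity bound $\lambda\le2$.

#### Finite $c$ and scrambling

In Section 5 we exhibit unitary chiral algebras at finite $c$, with unitary light modules, whose large $c$ limits realize (1.1) throughout the window. We derive their blocks independently of Sections 3 and 4. The leading Regge terms Borel-sum to a function that is bounded on the thermal strip and decays after

$$t_*=\frac{\beta}{2\pi(\lambda-1)}\log c .\tag{1.2}$$

#### Scope

As in [1, 4], $\lambda_L$ means the growth rate of the $O(1/c)$ vacuum block. This block is the whole correlator in the lightcone limit, provided that the other primaries have positive twist. Our results concern chiral algebras, their unitary modules and their blocks. We do not construct a modular invariant CFT containing them.

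Section 2 fixes notation, Section 6 lists open problems, and two appendices contain supporting proofs.

## 2 Blocks and charges

### 2.1 The Regge limit

Let $V$ and $W$ have spin-$s$ charges $q_s$ and $q_s'$ that stay finite as $c\to\infty$, and let the spin-$s$ current have norm $cN_s$. The normalized vacuum block of $\langle V^\dagger VW^\dagger W\rangle$ is $\mathcal F=1+F/c+\dots$, where [1]

$$F(z)=\sum_{s\ge2}\frac{q_sq_s'}{N_s}\,g_s(z),\qquad g_s(z)=z^s\,{}_2F_1(s,s;2s;z).\tag{2.1}$$

A hat denotes continuation along $(1-z)\to e^{-2\pi i}(1-z)$. The OTO correlator at time $t$ and separation $x$ is governed by $\widehat F$ at

$$|z|=4e^{\frac{2\pi}{\beta}(x-t)},\qquad \arg z=\theta-\pi,\qquad 0\le\theta\le\pi .\tag{2.2}$$

Here $\theta$ is the angle between the two pairs of operators on the thermal circle. Growth $\widehat F\sim z^{-\alpha}$ means $\lambda_L=2\pi\alpha/\beta$. We write $\lambda_L=0$ when there is no exponential growth.

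### 2.2 The wedge algebra

At large $c$, the modes $W^s_m$ with $|m|<s$ act on light states as the Lie algebra $\mathrm{hs}[\lambda]$ [9]. We take $\mathrm{Re}\,\lambda\ge0$ and define

$$u(y)=y^2-\tfrac{\lambda^2}{4},\qquad \nabla P(y)=P(y+\tfrac12)-P(y-\tfrac12),\qquad h_\pm=\tfrac{1\pm\lambda}{2}.$$

The algebra $\mathrm{hs}[\lambda]$ is spanned by the commutators in the associative algebra generated by $sl(2)$ elements $\mathsf L_0,\mathsf L_{\pm1}$, subject to

$$\mathsf L_{-1}\mathsf L_1=u(\mathsf L_0-\tfrac12),\qquad \mathsf L_1\mathsf L_{-1}=u(\mathsf L_0+\tfrac12).\tag{2.3}$$

A polynomial in the $\mathsf L_m$ always denotes a single Lie algebra element.

The spin-$s$ zero mode is $p_s(\mathsf L_0)$, where $p_s$ is monic of degree $s-1$. By (2.3), its adjoint Casimir equation is

$$\nabla\big(u\,\nabla p_s\big)=s(s-1)\,p_s .\tag{2.4}$$

In this normalization [1, 9],

$$N_s=\frac{\Gamma(s)^2}{\Gamma(2s-1)}\prod_{j=2}^{s-1}(j^2-\lambda^2).$$

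For $\lambda^2<4$ these norms are positive with the conjugation induced by $\mathsf L_m^\dagger=\mathsf L_{-m}$.

The Vasiliev scalar is the $sl(2)$ Verma module of weight $h_+$, so it has $q_s=p_s(h_+)$. Its block was summed in [1]:

$$F=(1-\lambda^2)\big[z\,{}_2F_1(1,1;1-\lambda;z)+\log(1-z)\big].\tag{2.5}$$

### 2.3 Charges as a measure

We describe a general primary in the manner of the theory of quasifinite representations [10]. For a polynomial $P$, let $\sigma(P)$ be the eigenvalue of $\nabla(uP)(\mathsf L_0)$ on $V$.

The level-one generators are $X_P=\mathsf L_{-1}P(\mathsf L_0+\frac12)$. From (2.3),

$$[X_P^\dagger,X_Q]=\nabla(u\bar PQ)(\mathsf L_0),\qquad\text{so}\qquad \langle X_PV,X_QV\rangle=\sigma(\bar PQ).\tag{2.6}$$

Our only sparseness assumption is that this form has finite rank. Unitarity makes it positive semidefinite. Multiplication by $y$ then preserves its null space and is Hermitian on the quotient. Hence $\sigma$ is a finite sum of point masses on the real line:

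$$\sigma(P)=\sum_y\sigma_yP(y),\qquad \sigma_y\ge0,\qquad \sum_y\sigma_y=2h .\tag{2.7}$$

By (2.4), the charges are

$$q_s=\frac{1}{s(s-1)}\sum_y\sigma_y\,\nabla p_s(y).\tag{2.8}$$

Conjugating $V$ reflects $y\to-y$.

The $n$-th antisymmetric power of the scalar has a single mass $u(y)$ at $y=\lambda/2+n$. We say that $V$ is of **scalar type** if all its masses lie at the points $\pm(\lambda/2+n)$ with $n\ge1$.

## 3 Regge behavior for general charges

### 3.1 Summing the spins

The sum over spins is controlled by a product of two hypergeometric functions,

$$\Phi(z;a,b)=z\;{}_2F_1(h_++a,h_++b;1+\lambda;z)\;{}_2F_1(h_--a,h_--b;1-\lambda;z).$$

Its expansion in global blocks is

$$(1-\lambda^2)\,\Phi(z;a,b)=(1-\lambda^2)\,g_1(z)+\sum_{s\ge2}\frac{p_s(a)p_s(b)}{N_s}\,g_s(z).\tag{3.1}$$

This is a case of the Burchnall–Chaundy product formula [11]. Appendix A gives a short proof.

The Casimir $\mathcal D=z^2\partial_z(1-z)\partial_z$ satisfies $\mathcal Dg_s=s(s-1)g_s$. Inserting (2.8) into (2.1) and using (3.1) gives

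$$\mathcal D^2F=(1-\lambda^2)\sum_{y,y'}\sigma_y\sigma'_{y'}\;\nabla_a\nabla_b\,\Phi(z;a,b)\Big|_{a=y,\;b=y'} .\tag{3.2}$$

Together with $F=O(z^2)$, this determines $F$ and continues it to every sheet.

### 3.2 No growth for $\lambda^2\le1$

Write $z=z^{h_+}z^{h_-}$ and attach one power to each hypergeometric factor of $\Phi$. Each factor then solves a Fuchsian equation with exponents $h_\pm$ at $z=0$. For $\lambda^2\le1$ both exponents have non-negative real part, and all solutions are bounded near zero. This includes $\lambda=1$, where $(1-\lambda^2)\Phi$ has a finite limit.

The right side of (3.2) is therefore $O(1)$ on the second sheet. Integrating along a ray towards $z=0$ gives $\mathcal D\widehat F=O(\log z)$, and then

$$\widehat F=O(\log^2z).\tag{3.3}$$

This proves $\lambda_L=0$ for $\lambda^2\le1$.

### 3.3 Growth for $1<\lambda<2$

Set $\alpha=\lambda-1$. For $f={}_2F_1(a_1,a_2;a_3;z)$ and $\epsilon=a_3-a_1-a_2$, the standard connection formulas give

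$$\widehat f=\Big[1+2ie^{-i\pi\epsilon}\frac{\sin\pi a_1\sin\pi a_2}{\sin\pi a_3}\Big]f+\frac{2\pi i\,e^{-i\pi\epsilon}\,\Gamma(a_3)\Gamma(a_3-1)}{\Gamma(a_1)\Gamma(a_2)\Gamma(a_3-a_1)\Gamma(a_3-a_2)}\,z^{1-a_3}\big(1+O(z)\big).$$

The only growing term in $\widehat\Phi$ is $z^{-\alpha}$. It comes from the second term for the first factor of $\Phi$, multiplied by the first term for the second factor. Define

$$\Pi(a)=\frac{1}{\Gamma(h_++a)\Gamma(h_+-a)},\qquad S_\pm(a)=\sin\pi(h_-\pm a).$$

The coefficient of $z^{-\alpha}$ is then

$$2\pi i\,\Gamma(\lambda)\Gamma(1+\lambda)\,\Pi(a)\Pi(b)\Big[e^{i\pi(a+b)}+\frac{2iS_-(a)S_-(b)}{\sin\pi\lambda}\Big].\tag{3.4}$$

Now use $e^{i\pi a}\sin\pi\lambda=e^{i\pi h_-}S_+(a)+e^{-i\pi h_-}S_-(a)$. With primes denoting the argument $b$, the bracket in (3.4) becomes

$$\frac{e^{-i\pi\alpha}(S_+S_+'+S_-S_-')+S_+S_-'+S_-S_+'}{\sin^2\pi\alpha}.$$

The finite differences required by (3.2) are

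$$\nabla(\Pi S_\pm)=\pm\frac{\lambda\sin\pi\alpha}{\Gamma(\lambda)}\,r_\pm,\qquad r_\pm(y)=\frac{\Gamma(\lambda)}{\sin\pi\alpha}\,\frac{\sin\pi(\frac\lambda2\mp y)}{\Gamma(1+\frac\lambda2+y)\,\Gamma(1+\frac\lambda2-y)} .\tag{3.5}$$

Each operator thus enters through just two numbers, $\ell_\pm=\sum_y\sigma_yr_\pm(y)$. We combine them into

$$A=\ell_+\ell_+'+\ell_-\ell_-',\qquad B=\ell_+\ell_-'+\ell_-\ell_+'.$$

Equation (3.2) now reads

$$\mathcal D^2\widehat F=2\pi i\,\lambda^3(1-\lambda^2)\big(e^{-i\pi\alpha}A-B\big)z^{-\alpha}+O(z^{1-\alpha}).$$

We have $\mathcal D^2z^{-\alpha}=\lambda^2\alpha^2z^{-\alpha}+O(z^{1-\alpha})$. Moreover, $\mathcal D^2f=O(z^{1-\alpha})$ implies $\mathcal Df=O(1)$ and hence $f=O(\log z)$. Therefore

$$\boxed{\;\widehat F=2\pi i\,\frac{\lambda(\lambda+1)}{\lambda-1}\,\big(B-e^{-i\pi\alpha}A\big)\,z^{-\alpha}+O(\log z)\;}\tag{3.6}$$

The functions $r_\pm$ vanish at $y=\pm(\lambda/2+n)$. This is why the growth is invisible in the scalar block (2.5).

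## 4 Unitary matter in the window $1<\lambda<2$

It remains to show that unitarity allows the coefficient in (3.6) to be nonzero. In fact it forces this, outside scalar type.

### 4.1 Positivity

> *Every unitary primary has $\ell_\pm\ge0$. Both vanish if and only if it is of scalar type.*

The proof uses one norm at each level. Let

$$X=\mathsf L_{-1}^nP(\mathsf L_0+\tfrac12),\qquad R(y)=|P(y)|^2\prod_{i=0}^{n-1}u(y+i).$$

By (2.3),

$$[X^\dagger,X]=R(\mathsf L_0+\tfrac12)-R(\mathsf L_0+\tfrac12-n)=\sum_{j=0}^{n-1}(\nabla R)(\mathsf L_0-j).$$

Evaluate this on $V$ using (2.7). Choose $P$ to equal $1$ at a given real point $y$ and to vanish at the finitely many other points that occur. Then $\|XV\|^2\ge0$ becomes

$$\sum_{j=0}^{n-1}\sigma_{y+j}\prod_{\substack{i=0\\ i\ne j}}^{n-1}u(y+i)\;\ge\;0 .\tag{4.1}$$

Write $m_y=\sigma_y/u(y)$. If $u$ is negative at exactly one point of a run $y,\dots,y+n-1$ and positive at the others, then (4.1) says that $\sum m\le0$ over the run.

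The constraints couple only points that agree modulo $\mathbb Z$, so we treat one class at a time. Let $y_*=1-\lambda/2$, and let $y_0$ be a representative of the class with $|y_0|\le\frac12$.

**Case $|y_0|>y_*$.** Here $u$ is negative at two adjacent points of the class and positive at the rest. The inequality with $n=2$ forces both of these masses to vanish. Runs extending outward from either point then force all the other masses to vanish. The class is empty.

**Case $|y_0|\le y_*$.** Here $u$ is negative only at $y_0$. If $|y_0|<y_*$, let $I$ be the whole class.

If $y_0=\pm y_*$, let $I$ be the half-line $\pm(y_*+j)$ with $j\ge0$. The neighbor $\mp\lambda/2$ is a zero of $u$, and it has no mass by the inequality with $n=2$. The points beyond it are scalar points, which do not contribute to $\ell_\pm$.

In either situation, long runs inside $I$ give

$$\sum_{y\in I,\;y\ne y_0}m_y\;\le\;|m_{y_0}|,\tag{4.2}$$

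where every term on the left is non-negative.

Now put $w_\pm=-u\,r_\pm$. From (3.5),

$$(y+\tfrac\lambda2)\,w_\pm(y+1)=(y+y_*)\,w_\pm(y),\qquad w_\pm(-y)=w_\mp(y).$$

Since $y_*<\lambda/2$, it follows that $w_\pm(y)=\epsilon_y\,w_\pm(y_0)$ with $0\le\epsilon_y<1$ at every other point of $I$. The contribution of the class to $\ell_\pm$ is therefore

$$w_\pm(y_0)\Big(|m_{y_0}|-\sum_{y\in I,\;y\ne y_0}\epsilon_ym_y\Big).$$

By (4.2), the bracket is strictly positive unless $I$ carries no mass. The numbers $\lambda/2\pm y_0$ lie in $(0,1]$ and are not both $1$. So $w_\pm(y_0)\ge0$, and at least one of them is positive. This proves the claim.

Consequently $A,B\ge0$, and $A+B>0$ unless $V$ or $W$ is of scalar type. Because $0<\alpha<1$, the two terms in (3.6) cannot cancel. This establishes (1.1).

### 4.2 Scalar type requires $h\ge h_+$

Let $\sigma_y>0$. Choose $P$ with $P(y)=1$ that vanishes at $y\pm1$ and at the other masses. Put $X=X_P$ and $H=[X^\dagger,X]$.

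Then $HV=\sigma_yV$ and $[H,X]=X_Q$, where $Q=P\,\nabla^2(u|P|^2)$. On $V$, the generator $X_Q$ acts as $-2u(y)X$. Hence

$$\|X^2V\|^2=2\sigma_y\big(\sigma_y-u(y)\big),$$

which requires $\sigma_y\ge u(y)$. At a scalar point $u(y)=n(n+\lambda)\ge1+\lambda$, so $2h\ge1+\lambda$.

In particular, every unitary primary with $0<h<h_+$ is chaotic.

### 4.3 Chaotic representations of every weight

The $sl(2)$ Verma module of weight $h_-$ is a representation of $\mathrm{hs}[\lambda]$ with level-$j$ norm $j!\,(2h_-)_j$. Since $-1<2h_-<0$, it has an orthogonal basis $e_0,e_1,\dots$ with norms $+1,-1,-1,\dots$.

Its block is (2.5) with $\lambda\to-\lambda$, which grows on the second sheet. It was set aside in [1] because it is not unitary. Its negative symmetric powers, however, are unitary.

The $n$-th symmetric power has a basis of monomials $e_0^{\,n-|\mathbf j|}e_1^{j_1}e_2^{j_2}\cdots$, on which the algebra acts by derivations. Their norms, relative to that of $e_0^n$, are

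$$\frac{j_1!\,j_2!\cdots}{(-n)_{|\mathbf j|}},\qquad |\mathbf j|=\sum_ij_i .\tag{4.3}$$

The action makes sense for any real $n$. The Hermiticity conditions are rational identities in $n$ that hold for large integers, so they hold identically.

For $n=-\tau$ with $\tau>0$, every norm in (4.3) is positive. This is the familiar construction of scalar holomorphic representations, applied to $U(1,\infty)$. We obtain a unitary module with finitely many states at each level. Its primary $V_\tau$ has

$$q_s=-\tau\,p_s(h_-),\qquad h=\frac{\tau\alpha}{2},\qquad \sigma=2h\,\delta_{y_*},\qquad(\ell_+,\ell_-)=(2h,0).\tag{4.4}$$

Every $h>0$ occurs. This completes the proof of the statement in Section 1.1.

### 4.4 Comments

#### The sign of the correction

In the kinematics (2.2), the leading term of (3.6) has real part

$$-\frac{2\pi\lambda(\lambda+1)}{\alpha}\big[A\sin\alpha\theta+B\sin\alpha(\pi-\theta)\big]\,|z|^{-\alpha}\;\le\;0 .$$

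The correlator thus decreases across the whole strip, as the chaos bound requires. We did not impose this. It follows from the norms (4.1).

#### The approach to gravity

For the operators (4.4), the leading term of (3.6) tends to $48\pi i\,hh'/z$ as $\lambda\to2$. This is the Virasoro result [3].

#### Chaos from one OPE coefficient

In the normalization of [12], the classical algebra has

$$\gamma^2\equiv(C_{33}^4)^2=\frac{64}{5}\,\frac{\lambda^2-9}{\lambda^2-4}.$$

Chaos is therefore possible precisely when $\gamma^2>512/15$, and then

$$\lambda_L=\frac{2\pi}{\beta}\left(\sqrt{\frac{20\gamma^2-576}{5\gamma^2-64}}-1\right).$$

## 5 Chaotic cosets at finite $c$

A representation of the wedge algebra need not survive at finite $c$. We now give a family for which it does.

### 5.1 The algebras

Fix integers $M\ge1$ and $k\ge2M+1$, and set $K=k-M-1$. Let $\mathcal W_{M,k}$ be the commutant of $\widehat u(M)$ in $\widehat{su}(M,1)$ at level $-k$, modulo null states.

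These are the generalized parafermion cosets. At generic level they are quotients of the quantum $W_\infty[\lambda]$ algebra [13, Section 8], with

$$c=\frac{M(k+1)(2k-M-1)}{(k-M)K},\qquad \lambda=\frac{k}{k-M}.\tag{5.1}$$

The calculation below does not rely on this identification.

Restricting (4.3) to $e_0,\dots,e_M$ defines a unitary $su(M,1)$ module $D_\tau$. Its top vector is an $su(M)$ singlet and gives a coset primary $V_\tau$. The Sugawara construction gives its weight:

$$h_\tau=\frac{M\tau(k-\tau)}{2kK}.\tag{5.2}$$

> *$\mathcal W_{M,k}$ is unitary, and $V_\tau$ generates a unitary module for every real $0<\tau\le M+1$.*

We include a proof in Appendix B. The case $M=1$ is due to Dixon, Peskin and Lykken [14]. For higher rank, the method and the integrality of the level come from Björnsson and Hwang [15], who treated other modules. What is new here is the OTO block.

### 5.2 The block

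Consider the vacuum block of $\langle V_\tau^\dagger(0)V_\tau(z)V_{\tau'}(1)V_{\tau'}^\dagger(\infty)\rangle$. Because the operators are $su(M)$ singlets, it equals the $\widehat{su}(M,1)$ vacuum block divided by a $u(1)$ factor.

Each Taylor coefficient in $z$ is polynomial in $\tau$ and $\tau'$. It therefore suffices to take $\tau=-n$ and $\tau'=-n'$, where the fields are symmetric tensors. Contract them with polarizations $p_1,v_2,v_3,p_4$. The invariant structures are

$$(p_1v_2)^n(p_4v_3)^{n'}\,\xi^j,\qquad \xi=\frac{(p_1v_3)(p_4v_2)}{(p_1v_2)(p_4v_3)},$$

and the coset correlator sits at $\xi=1$.

Up to constants, the Knizhnik–Zamolodchikov operator $\Omega_{12}$ is $-(p_1v_2)\,\partial_{p_1}\!\cdot\partial_{v_2}$, and $\Omega_{23}$ exchanges one $v_2$ with one $v_3$. After subtracting the singlet eigenvalue from the first and the trace term from the second, they act as

$$\begin{aligned}\Omega_{12}:\quad&\xi^j\mapsto j(j+M)\,\xi^j-j^2\xi^{j-1},\\ \Omega_{23}:\quad&\xi^j\mapsto(n-j)(n'-j)\,\xi^{j+1}+j(n+n'-2j)\,\xi^j+j^2\xi^{j-1}.\end{aligned}$$

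With $\vartheta=\xi\partial_\xi$, the Knizhnik–Zamolodchikov equation [16] becomes

$$\big(Kz\partial_z+M\vartheta\big)G=\Big[\frac{z}{1-z}\,\xi(\vartheta+\tau)(\vartheta+\tau')+\mathsf R\Big]G,\tag{5.3}$$

where

$$\mathsf R=\frac{\xi^{-1}\vartheta^2}{1-z}-\vartheta^2-\frac{z}{1-z}\,\vartheta(2\vartheta+\tau+\tau').$$

There is a unique power series solution with $G(0,\xi)=1$. Indeed, at order $z^i$ one inverts a triangular operator with eigenvalues $Ki+j(j+M)>0$.

The trace term contributes a power of $1-z$ with exponent $\tau\tau'/((M+1)K)$. Removing the $u(1)$ contributes the exponent $\tau\tau'M/((M+1)k)$. Adding them, the exact block is

$$\mathcal F=(1-z)^{\tau\tau'/(\lambda K)}\,G(z,1).\tag{5.4}$$

As a check, two steps of the recursion give $\mathcal F=1+2h_\tau h_{\tau'}z^2/c+\dots$, with $c$ and $h_\tau$ as in (5.1) and (5.2).

### 5.3 The large $c$ limit

Take $K\to\infty$ with $M/K\to\alpha\in(0,1)$. Then

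$$\lambda\to1+\alpha,\qquad h_\tau\to\frac{\tau\alpha}{2},\qquad \frac cK\to\lambda(\lambda^2-1).$$

Holding $\alpha=M/K$ fixed, expand

$$G=\sum_{m\ge0}K^{-m}\sum_{j\le m}G_{m,j}(z)\,\xi^j .$$

The operator $\mathsf R$ never raises the power of $\xi$, so the terms with $j=m$ close among themselves:

$$(z\partial_z+m\alpha)\,G_{m,m}=\frac{z}{1-z}\,(\tau+m-1)(\tau'+m-1)\,G_{m-1,m-1}.$$

The solution is

$$G_{m,m}=\frac{(\tau)_m(\tau')_m}{m!}\,\phi^m,\qquad \phi=z^{-\alpha}\int_0^z\frac{v^\alpha\,dv}{1-v},\qquad \widehat\phi=\phi+2\pi i\,z^{-\alpha}.\tag{5.5}$$

Since $G_{1,0}=0$, the first-order block is

$$F=\tau\tau'(\lambda^2-1)\big[\lambda\phi+\log(1-z)\big],\qquad \widehat F=2\pi i\,\lambda(\lambda^2-1)\,\tau\tau'\,z^{-\alpha}+O(1).\tag{5.6}$$

The operator ordering used here corresponds to $W=V_{\tau'}^\dagger$ in Section 2, so that $A=0$ and $B=\tau\tau'\alpha^2$. Thus (5.6) agrees with (3.6), including the coefficient. The full function $F$ also agrees with (3.1), because $\Phi(z;h_-,-h_-)=\lambda\phi$.

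Any $\alpha\in(0,1)$ is a limit of ratios $M/K$. We conclude:

> *Every Lyapunov exponent strictly between $0$ and $2\pi/\beta$ is attained in the large $c$ limit of unitary higher spin chiral algebras with unitary light modules.*

### 5.4 Scrambling

For $j<m$, the function $G_{m,j}$ obeys a first-order equation with homogeneous solution $z^{-j\alpha}$. Its source is built from terms of order $m-1$, with coefficients regular at $z=0$. By induction, $\widehat G_{m,j}=O(z^{-(m-1)\alpha})$ up to logarithms.

The leading Regge term at each order in $1/c$ therefore comes from (5.5). These terms form the series

$$\sum_{m\ge0}\frac{(\tau)_m(\tau')_m}{m!}\,\zeta^m,\qquad \zeta=\frac{2\pi i}{K}\,z^{-\alpha}.$$

Its Borel sum is

$$\frac{1}{\Gamma(\tau)}\int_0^\infty dp\;p^{\tau-1}e^{-p}\,(1-\zeta p)^{-\tau'}.\tag{5.7}$$

On the strip (2.2) we have $\arg\zeta=\frac\pi2+\alpha(\pi-\theta)$, so $\mathrm{Re}\,\zeta\le0$. Hence (5.7) is analytic there, has modulus at most one, and tends to zero as $|\zeta|\to\infty$. The transition occurs at $|\zeta|\sim1$, which gives (1.2).

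The same function arises for the Virasoro block [17] and in the large-$q$ SYK model [18]. We have derived the series term by term, but we have not proved that the exact block converges to its Borel sum.

## 6 Discussion

#### Complete theories

The algebras $\mathcal W_{M,k}$ interpolate between the free value $\lambda=1$ and the gravitational value $\lambda=2$. Their light modules pass the tests of unitarity and of the chaos bound. Whether they occur in a compact, modular invariant CFT is open.

#### The bulk

The Vasiliev scalar does not detect the growing mode, so the standard matter sector misses the chaos. The representations (4.4) have a continuously adjustable mass. It would be useful to find bulk equations for them, and the shock wave that reproduces (3.6).

#### Maximal chaos

The exponent (1.1) reaches $2\pi/\beta$ only at $\lambda=2$, where the higher spin currents become null. One may ask whether a single-trace higher spin current forbids maximal chaos in any theory with a unique stress tensor. We have not shown this beyond $W_\infty[\lambda]$. Our examples do show that no algebra-independent bound below $2\pi/\beta$ is possible.

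## Appendix A: The product formula

We follow the representation-theoretic approach of [11]. Take $\lambda$ generic. In the $sl(2)$ Verma module of weight $h$, with its contravariant bilinear form, define the formal vector

$$|b\rangle_h=\sum_j\frac{(h+b)_j}{j!\,(2h)_j}\,L_{-1}^j|h\rangle .$$

Up to scale, it is the unique eigenvector of $H=L_1-L_0$ with eigenvalue $b$. It satisfies

$$\langle a|z^{L_0}|b\rangle=z^h\,{}_2F_1(h+a,h+b;2h;z).$$

Hence $\Phi=\langle v_a|z^{L_0}|v_b\rangle$, where $v_b=|b\rangle_{h_+}\otimes|-b\rangle_{h_-}$.

The tensor product is the orthogonal sum of the Verma modules of weights $s=1,2,\dots$. Since $Hv_b=0$, the component of $v_b$ in the module of weight $s$ is $c_s(b)\,|0\rangle_s$, with $c_s$ a polynomial. So $\Phi$ is a linear combination of the functions $c_s(a)c_s(b)g_s(z)$.

To identify $c_s$, let $Y=L_{-1}-2L_0+L_1$. The Casimir equals $H(H+1)-YL_1$, and

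$$L_1|b\rangle=(b+h)\,|b+1\rangle,\qquad Y|b\rangle=(b-h)\,|b-1\rangle .$$

Using $h_++h_-=1$, the total Casimir acts on $v_b$ as

$$v_b\;\mapsto\;u(b+\tfrac12)(v_{b+1}-v_b)+u(b-\tfrac12)(v_{b-1}-v_b).$$

Thus $c_s$ solves (2.4) and is proportional to $p_s$.

The constants are fixed by setting $a=b=h_+$. Euler's transformation then gives $\Phi=z\,{}_2F_1(1,1;1-\lambda;z)$. Comparing with (2.5), and using $g_1=-\log(1-z)$, yields (3.1). Each Taylor coefficient is rational in $\lambda$, so the identity extends to all $\lambda^2<4$.

## Appendix B: Unitarity of the cosets

We use the signature argument of Frenkel, Garland and Zuckerman [19], in the form applied to noncompact cosets in [15].

Let $\widehat D_\tau$ be the affine module induced from $D_\tau$, for $0\le\tau\le M+1$, where $D_0$ is trivial. The highest weight of $D_\tau$ is $\Lambda=-\tau\omega_1$. It satisfies $|(\Lambda+\rho,\nu)|\le M$ for every root $\nu$.

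**Nondegeneracy.** Consider any real level $-k'$ with $K'=k'-M-1\ge M$. If the Hermitian form had a radical, its lowest vectors would lie at some depth $d\ge1$ and be annihilated by the positive modes. By the Sugawara formula, their Casimir would be $C-2dK'$, where $C$ is the Casimir of $D_\tau$.

The depth-$d$ subspace is $D_\tau$ tensored with a finite-dimensional module, whose weights $\mu$ are sums of at most $d$ roots. Its Casimir eigenvalues are therefore of the form

$$C+2(\Lambda+\rho,\mu)+|\mu|^2\;>\;C-2dM\;\ge\;C-2dK'.$$

This is a contradiction, so the form is nondegenerate.

**Signature.** The subspaces of fixed depth and $u(1)$ charge are finite-dimensional. Their signatures are thus the same as at $k'\to\infty$, where the noncompact oscillators have positive norm and the $u(M)$ oscillators have negative norm.

Let $\mathcal M_\tau$ be the subspace that has the charge of the top vector and is annihilated by the positive $u(1)$ modes. For $U\in SU(M)$, put

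$$d_\pm=\prod_{n\ge1}\det(1\pm q^n\,\mathrm{Ad}\,U).$$

The character of $\mathcal M_\tau$ is $Z/d_-$, and its signature character is $Z/d_+$. Here $Z$ counts $D_\tau$ and the noncompact oscillators at this charge.

**Cohomology.** Tensor $\mathcal M_\tau$ with the unitary vacuum module $\mathcal L$ of $\widehat{su}(M)$ at level $k-2M$. The total level is $-2M$, so the relative BRST complex is defined. It carries a nondegenerate form for which the differential is Hermitian.

The ghosts contribute $d_-^2$ to the Euler characteristic and $d_-d_+$ to the signature. Both totals therefore equal the $SU(M)$-invariant part of $Z\,d_-\,\mathrm{ch}\,\mathcal L$, and both are unchanged on passing to cohomology.

The matter module is free over the negative modes of $\widehat{su}(M)$. The standard spectral sequence [19] then shows that the cohomology vanishes at negative ghost number. By duality it also vanishes at positive ghost number. The remaining cohomology has dimension equal to its signature at each level, so it is positive definite.

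**Conclusion.** Any vector of $\mathcal M_\tau$ annihilated by the non-negative $\widehat{su}(M)$ modes gives a BRST-closed vector of the same norm, on tensoring with the two vacua. Its norm is therefore non-negative.

For $\tau=0$ these vectors form the commutant, so $\mathcal W_{M,k}$ is unitary. Null vectors of the commutant are BRST exact and act trivially on the cohomology for every $\tau$. Hence $V_\tau$ generates a unitary $\mathcal W_{M,k}$ module.
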